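\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Gap of the Partition Bound for Secret Key Capacity with a Given Number of Helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider secret key agreement among $k$ target terminals assisted by $h$ helpers. Pathegama and Bhattacharya showed that the Csisz\'ar--Narayan partition bound equals the secret key capacity of every source exactly when $\min\{k,h\}\le2$. We study the largest ratio $\rho(k,h)$ of the bound to the capacity, and prove that
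$\rho(k,h)=2-\Theta(1/\min\{k,\sqrt h\})$
uniformly over all $k\ge2$ and $h\ge1$. Thus a ratio of $2-\delta$ requires on the order of $1/\delta$ targets and $1/\delta^2$ helpers. We also show that three helpers give a worst-case ratio of exactly $4/3$ for every $k\ge3$, and that, for $k\ge3$, the largest ratio possible with $k$ targets is reached if and only if there are at least $\binom k2$ helpers. The proofs represent an optimal fractional partition by balls around the targets and round it to ordinary partitions using the submodularity of entropy.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $V=[m]$ be a set of terminals, where terminal $v$ observes i.i.d.\ copies of the component $X_v$ of a finite-alphabet source $X_V$. After a public discussion, the \emph{targets} $A\subseteq V$ must share a nearly uniform key about which the discussion reveals almost nothing. The other terminals are \emph{helpers}. We write $k=|A|\ge2$ and $h=m-k$, and denote the largest key rate, the \emph{secret key capacity}, by $C$.

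Csisz\'ar and Narayan \cite{CN} expressed $C$ as a linear program (LP) over fractional partitions. Keeping only ordinary partitions gives their \emph{partition bound} $P\ge C$. Without helpers, $P=C$ \cite{Chan,CZ}, whereas Chan \cite{Chan} found a source with $k=h=3$ and $P/C=4/3$. Pathegama and Bhattacharya \cite[Theorem~III.1]{PB} recently proved that $P=C$ for every source if and only if $k=2$ or $h\le2$. In all other cases they obtain a gap by duplicating terminals in Chan's source, which leaves open how large the gap can be.

The question of this paper is therefore: \emph{with $k$ targets and $h$ helpers, by what factor can the partition bound exceed the capacity?} We show that the worst factor is $2-\Theta(1/\min\{k,\sqrt h\})$. We find its exact value when $\min\{k,h\}\le3$, which includes the characterization in \cite{PB}, and we find the exact number of helpers at which it stops growing.

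The closest techniques come from the submodular multiway partition problem, for which Chekuri and Ene \cite{CE} rounded a convex relaxation within a factor $2$, and Ene, Vondr\'ak and Wu \cite{EVW} obtained the optimal factor $2-2/k$. We borrow from them the idea of paying for unassigned elements with the overlaps of level sets. Our problem differs in two ways. A block may contain several targets, so optimal fractional solutions are hierarchical, and we handle them by growing and merging balls in the manner of Goemans and Williamson \cite{GW}. Also, the guarantees in \cite{CE,EVW} do not depend on the number of nonterminal elements, which is our main concern.

The idea behind the square root is as follows. When balls around different groups of targets first meet, each helper joins at most one pair of them. If there are few helpers, Tur\'an's theorem gives many groups whose balls are pairwise disjoint, and enlarging these balls produces a cheaper partition. Most of the work goes into showing that the enlargement does not create new costs elsewhere in the hierarchy.

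\subsection*{Layout of this paper}
Section~\ref{sec:prelim} collects preliminaries and Section~\ref{sec:main} states the results. Section~\ref{sec:structure} describes optimal solutions of the LP. The upper bounds with explicit constants are proved in Section~\ref{sec:explicit}, and the square-root bound in Section~\ref{sec:sqrt}. Section~\ref{sec:examples} constructs sources with a large gap. Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection*{The LP characterization and the partition bound}
We refer to \cite{CN} for the operational definition of $C$, and use only the formula below. Let $\mathcal M$ be the polytope of nonnegative weights $\mu_D$, indexed by the sets $D\subsetneq V$ that meet $A$, such that
\begin{equation}\label{eq:balance}
\sum_{D\not\ni v}\mu_D=1\qquad\text{for every }v\in V.
\end{equation}
These are the fractional partitions of \cite{CN}, with each set replaced by its complement. Every terminal is covered with the same total weight $t=t(\mu)=\sum_D\mu_D-1>0$.

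\begin{theorem}[Secret key capacity \cite{CN}]
\begin{equation}\label{eq:LP}
C=\min_{\mu\in\mathcal M}\Bigl[\sum_D\mu_DH(X_D)-t(\mu)H(X_V)\Bigr].
\end{equation}
\end{theorem}

A partition $\pi$ of $V$ is \emph{admissible} if it has at least two blocks, all meeting $A$. The partition bound is
\[
P=\min_{\pi\text{ admissible}}\frac{\sum_{D\in\pi}H(X_D)-H(X_V)}{|\pi|-1}.
\]

\subsection*{Submodularity}
Given a chain of subsets of $V$, order $V$ so that its members are initial segments, and let $z_v$ be the conditional entropy of $X_v$ given the preceding variables. Then
$f(D)=H(X_D)-\sum_{v\in D}z_v$
is submodular and nonnegative, and it vanishes on $\emptyset$, on $V$, and on the chain. We call $f$ the \emph{normalization} along that chain. It satisfies
\begin{equation}\label{eq:normalized}
C=\min_{\mu\in\mathcal M}\sum_D\mu_Df(D),\qquad
P=\min_{\pi}\frac{\sum_{D\in\pi}f(D)}{|\pi|-1}.
\end{equation}
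We call $f(D)$ the \emph{cost} of $D$. Both $f(Y\cup Y')$ and $f(Y\cap Y')$ are at most $f(Y)+f(Y')$, and we use this without comment.

\begin{lemma}\label{lem:uncross}
Let $Z\subseteq V$. For pairwise disjoint sets $Y_1,\dots,Y_n$,
\begin{align}
\sum_i f(Y_i\cap Z)&\le\sum_if(Y_i)+f(Z),\label{eq:meet}\\
\sum_i\bigl[f(Z)-f(Z\cup Y_i)\bigr]&\le f(Z).\label{eq:join}
\end{align}
For any sets $N_0,N_1$ with union $N$ and intersection $O$,
\begin{equation}\label{eq:split}
f(Z\cap N_0)+f(Z\cap N_1)-f(Z\cap N)\le f(N_0)+f(N_1)-f(N)+f(Z)-f(Z\cup O).
\end{equation}
\end{lemma}
\begin{proof}
Put $Z_i=Z\cup Y_1\cup\dots\cup Y_i$. Summing the submodular inequalities for the pairs $(Y_i,Z_{i-1})$ gives \eqref{eq:meet}, and summing those for $(Z\cup Y_i,Z_{i-1})$ gives \eqref{eq:join}. For \eqref{eq:split}, add the inequalities for the three pairs $(N_0,Z\cap N)$, $(N_0\cup(Z\cap N),N_1)$ and $(O\cup(Z\cap N_1),Z)$.
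\end{proof}

For $y:V\to[0,\infty)$, let $\hat f(y)=\int_0^\infty f(\{y>s\})\,ds$. This is the Lov\'asz extension, which is convex and positively homogeneous \cite{Lov}. In particular it is subadditive, and $\hat f(\int\one_{Y(x)}dx)\le\int f(Y(x))\,dx$. Directly from the definition,
\[
\hat f(\max\{y,y'\})+\hat f(\min\{y,y'\})\le\hat f(y)+\hat f(y'),
\]
and $\hat f(\chi\circ y)\le\hat f(y)$ if $\chi$ is nondecreasing and $1$-Lipschitz with $\chi(0)=0$.

\section{Main Results}\label{sec:main}
Let $\rho(k,h)$ be the least number such that $P\le\rho(k,h)\,C$ for every finite-alphabet source with $k$ targets and $h$ helpers. For $h\ge1$, let
\[
n(k,h)=\max\Bigl\{n\le k:\binom n2\le h\Bigr\}.
\]
If $n=n(k,h)<k$, then $n^2\ge\binom{n+1}2>h$. Hence $n(k,h)\ge\min\{k,\sqrt h\}$.

\begin{theorem}[Worst-case gap]\label{thm:order}
There is an absolute constant $c>0$ such that, for all $k\ge2$ and $h\ge1$,
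\[
2-\frac{2}{\min\{k,\sqrt h\}}\;\le\;2-\frac2{n(k,h)}\;\le\;\rho(k,h)\;\le\;2-\frac{c}{\min\{k,\sqrt h\}}.
\]
\end{theorem}

In particular, the worst ratio over all problems with $m$ terminals is $2-\Theta(1/\sqrt m)$. The next theorem has explicit constants.

\begin{theorem}[Exact values and the helper threshold]\label{thm:explicit}
Let $k\ge2$ and $h\ge0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\rho(k,h)\le2-2/\max\{2,\min\{k,h\}\}$. Consequently, $\rho(k,h)=1$ if and only if $\min\{k,h\}\le2$, and $\rho(k,h)=4/3$ if $\min\{k,h\}=3$.
\item If $k\ge3$, then $\rho(k,h)=2-2/k$ if and only if $h\ge\binom k2$.
\end{enumerate}
\end{theorem}

The characterization of $\rho(k,h)=1$ is the main theorem of \cite{PB}, which our proofs do not use. All the lower bounds come from Proposition~\ref{prop:example}.

\section{The structure of optimal solutions}\label{sec:structure}
We start with a standard uncrossing step, which corresponds to the covering property in \cite{PB}.

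\begin{lemma}\label{lem:chain}
The minimum in \eqref{eq:LP} is attained at a vertex $\mu$ of $\mathcal M$ such that, for every target $a$, the support sets containing $a$ form a chain.
\end{lemma}
\begin{proof}
Among the optimal solutions, take one minimizing $\sum_D\mu_D|D|(m-|D|)$. Suppose two incomparable support sets share a target. Move a small equal weight from both to their intersection and their union, discarding the union if it is $V$. This preserves \eqref{eq:balance}, does not increase the objective in \eqref{eq:normalized}, and strictly decreases the auxiliary sum, a contradiction. Finally, write this solution as a convex combination of vertices. Each of them is optimal and is supported within the same collection.
\end{proof}

Fix such a $\mu$. For $a\in A$, list the support sets containing $a$ in increasing order along $[0,t)$, giving each set $D$ a left-closed, right-open interval of length $\mu_D$. Let the \emph{ball} $B(a,r)$ be the set at position $r$, and put $B(a,r)=V$ for $r\ge t$. Then
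\[
B(a,r)=\{v:d(v,a)\le r\},\qquad\text{where}\quad d(v,a)=\sum_{D\ni a,\ D\not\ni v}\mu_D.
\]
For two targets $a,a'$, the sets containing both form a final segment of both chains. Thus $d(a,a')=d(a',a)$, and $B(a,r)=B(a',r)$ if and only if $d(a,a')\le r$. So $d$ is an ultrametric on $A$, with zero distances allowed.

Let $\cB_r$ be the collection of distinct balls of radius $r$. Each support set $D$ belongs to $\cB_r$ for an interval of radii of length $\mu_D$. Therefore, for any normalization $f$,
\begin{equation}\label{eq:integrals}
\int_0^t\sum_{B\in\cB_r}f(B)\,dr=C,\qquad
\int_0^t\sum_{B\in\cB_r}\one_B\,dr=t\one_V,\qquad
\int_0^t(|\cB_r|-1)\,dr=1.
\end{equation}
No support set contains $A$, since a maximal such set would contain every support set and so equal $V$. Hence the diameter of $A$ is $t$.

Starting from singletons, merge the targets two groups at a time in order of increasing distance, breaking ties arbitrarily. Each of the $k-1$ \emph{merges} $w$ unites two groups $Q_w^0,Q_w^1$ into a group $Q_w$, and all distances between these two groups have a common value $2\tau_w$. We say that $w$ \emph{separates} the targets of $Q_w^0$ from those of $Q_w^1$. The groups obtained after all merges with $\tau_w\le\eta$ are the \emph{clusters} at time $\eta$. They form a partition $\cQ(\eta)$ of $A$, with $p(\eta)$ parts. By \eqref{eq:integrals},
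\begin{equation}\label{eq:tau}
\sum_w\tau_w=\int_0^\infty(p(\eta)-1)\,d\eta=\frac12,\qquad \max_w\tau_w=\frac t2,\qquad t\ge\frac1{k-1}.
\end{equation}

For $Q\subseteq A$, put $d_Q(v)=\min_{a\in Q}d(v,a)$ and $N_Q(r)=\{d_Q\le r\}$, with $N_\emptyset(r)=\emptyset$. The terminals in $N_Q(r)$ are said to be \emph{within $r$ of $Q$}. Note that $\cB_r=\{N_Q(r):Q\in\cQ(r/2)\}$. Define also
\[
\phi=d_A,\qquad U(r)=\{\phi>r\},\qquad O_w(r)=N_{Q_w^0}(r)\cap N_{Q_w^1}(r),\qquad
\kappa_w=\bigl(2\tau_w-\max\{d_{Q_w^0},d_{Q_w^1}\}\bigr)^+.
\]
On $O_w(r)$ we have $\phi\le r$ and $\kappa_w\ge2\tau_w-r$.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}[label=(\roman*)]
\item $\phi=\sum_w\kappa_w$.
\item If $w$ separates $a$ and $a'$, then for every $v\in V$,
\begin{equation}\label{eq:triangle}
d(v,a)+d(v,a')\ge2\tau_w+\phi(v)-\kappa_w(v)\ge d(a,a').
\end{equation}
In particular, the sets $N_Q(\eta)$, $Q\in\cQ(\eta)$, are disjoint.
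\item If $r\le4\eta/3$, the sets $O_w(r)$ with $\tau_w>\eta$ are disjoint, and no terminal is within $r$ of three clusters of $\cQ(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing pairs of sets by their union and intersection along the merges gives
\[
\sum_{B\in\cB_r}\one_B=\one_{N_A(r)}+\sum_{w:\,2\tau_w>r}\one_{O_w(r)}.
\]
Integrating over $[0,t)$ gives $t=t-\phi+\sum_w\kappa_w$, which is (i). In (ii), the larger of the two distances is at least $2\tau_w-\kappa_w(v)$ and the smaller is at least $\phi(v)$. In (iii), a terminal in two of the sets would have $r\ge\phi>2(2\eta-r)\ge r$. The last assertion follows because the three pairs among three clusters are separated by two distinct merges.
\end{proof}

\section{Proofs of the explicit upper bounds}\label{sec:explicit}
Both parts of Theorem~\ref{thm:explicit} are proved by scheduling the support sets over time so that many of those present together are disjoint.

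\begin{lemma}\label{lem:schedule}
Let $j\in A$. For $x\in[0,t)$, let $\cC(x)$ be a piecewise constant collection of support sets omitting $j$. Suppose that each $D$ is used for a total time of at most $\mu_D$, and that the union of $\cC(x)$ grows with $x$. If $\cC(x)$ splits into $\nu(x)$ nonempty groups with disjoint unions, then $C\ge P\int_0^t\nu(x)\,dx$.
\end{lemma}
\begin{proof}
Normalize along the chain of sets $V\setminus\bigcup\cC(x)$. When $\nu(x)\ge1$, this set and the unions of the groups form an admissible partition with $\nu(x)+1$ blocks. Hence $\sum_{D\in\cC(x)}f(D)\ge P\nu(x)$. Integrate and use $f\ge0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:explicit}(i)]
Call the sets $B(a,0)$ \emph{leaves}, and let $k'$ be their number. A terminal of $B(a,0)$ lies in every support set containing $a$. These sets have total weight $t$, so it lies in no other. Thus the vectors $\one_{V\setminus D}$, for $D$ in the support, are constant on each leaf, and they span a space of dimension at most $k'+h$. They are linearly independent because $\mu$ is a vertex. So at most $h$ support sets are not leaves. With $n=\max\{2,\min\{k,h\}\}$, we can therefore choose a nonempty $A'\subseteq A$ with $|A'|\le n$ that meets every support set which is not a leaf.

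Fix $j\in A'$. For $a\in A$ and $0\le r<d(a,j)$, schedule $B(a,r)$ at time $t-d(a,j)+r$. All targets in this ball have the same distance from $j$. Hence each support set $D\not\ni j$ is used for time exactly $\mu_D$, and no target lies in two sets at the same time. The union grows with time.

A leaf missing $A'$ is disjoint from the other sets scheduled with it, and we make it a group. Let $\lambda$ be the total weight of these leaves. For each positive value $\ell$ of $d(\cdot,j)$ on $A'$, let $A_\ell$ be the set of targets in $A'$ with that value, and let $p_\ell(r)$ count the classes of $A_\ell$ under the relation $d\le r$. Let $t'=\max_{a\in A'}d(a,j)$. The balance condition for $j$ gives
\[
1-\lambda=\sum_\ell\int_0^\ell p_\ell(r)\,dr\le(n-1)t'.
\]

At time $x$ the balls around $A_\ell$ have radius $r_\ell=\ell-t+x$, if this is nonnegative. Call $\ell$ \emph{young} if $0\le r_\ell<\ell/2$ and \emph{old} if $r_\ell\ge\ell/2$. Every old value exceeds every young value. If $\ell$ is young and $\ell'>\ell$, then $r_\ell+r_{\ell'}<\ell'$, and $\ell'$ is the distance between $A_\ell$ and $A_{\ell'}$. By \eqref{eq:triangle}, each young $\ell$ thus supplies $p_\ell(2r_\ell)$ separate groups. The balls of all old values form one further group, which is present for time $t'/2$. Altogether,
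\begin{equation}\label{eq:sweep}
\int_0^t\nu(x)\,dx=\lambda+\frac{1-\lambda+t'}2\ge\lambda+(1-\lambda)\frac n{2(n-1)}\ge\frac n{2(n-1)},
\end{equation}
and Lemma~\ref{lem:schedule} completes the proof.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:explicit}(ii)]
Let $h<\binom k2$. Since $\mathcal M$ has finitely many vertices, it suffices to give, for each vertex with the chain property of Lemma~\ref{lem:chain}, a schedule with $\int\nu>k/(2(k-1))$. Taking $A'=A$ in \eqref{eq:sweep} gives $\int\nu=(1+t)/2$, which is enough unless $t=1/(k-1)$.

In that case \eqref{eq:tau} shows that any two distinct targets are at distance $t$. A terminal lying in two balls of radius $t/2$ is then a helper, and by Lemma~\ref{lem:geometry}(iii) it lies in no third. So there are targets $a,a'$ whose balls of radius $t/2$ are disjoint. Choose $\delta\in(0,t/2)$ so small that these two balls do not change between radii $t/2$ and $t/2+\delta$, and choose a third target $j$.

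At time $x$, schedule $B(a,x)$ and $B(a',x)$ and, if $x\ge\delta$, the balls $B(a'',x-\delta)$ for $a''\in A\setminus\{a,a',j\}$. By \eqref{eq:triangle}, these are pairwise disjoint for $x<t/2+\delta$. Using a single group afterwards, we get
\[
\int\nu=2\Bigl(\frac t2+\delta\Bigr)+(k-3)\frac t2+\Bigl(\frac t2-\delta\Bigr)=\frac k{2(k-1)}+\delta.\qedhere
\]
\end{proof}

\section{Proof of the square-root bound}\label{sec:sqrt}
We now prove the upper bound in Theorem~\ref{thm:order}. Assume $P>0$ and choose the unit of entropy so that $P=1$. Put $\sigma=C-\tfrac12$. We must show that $\sigma=\Omega(1/\min\{k,\sqrt h\})$. All implied constants are absolute.

Throughout this section $f$ is normalized along the sets $U(r)$, so that $f(U(r))=0$. If $V$ is the disjoint union of sets $Y_1,\dots,Y_n$ meeting $A$ and an arbitrary \emph{remainder} $R$, then adding $R$ to $Y_1$ shows that
\begin{equation}\label{eq:partition}
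\sum_if(Y_i)+f(R)\ge n-1.
\end{equation}

\subsection{Quantities controlled by $\sigma$}
Define
\begin{align*}
e(r)&=\sum_{Q\in\cQ(r)}f(N_Q(r))-(p(r)-1),\\
\gamma_w(r)&=f(N_{Q_w^0}(r))+f(N_{Q_w^1}(r))-f(N_{Q_w}(r)),\\
\eps(r)&=\sum_{B\in\cB_r}f(B)-(p(r)-1)=e(r)+\sum_{w:\,\tau_w\le r<2\tau_w}\gamma_w(r).
\end{align*}
Here $e(r)\ge0$ by \eqref{eq:partition} with remainder $U(r)$, and $\gamma_w(r)\ge f(O_w(r))\ge0$. By \eqref{eq:integrals} and \eqref{eq:tau}, $\int_0^\infty\eps(r)\,dr=\sigma$.

The set $O_w(r)$ is empty for $r<\tau_w$, so $\hat f(\kappa_w)=\int_{\tau_w}^{2\tau_w}f(O_w(r))\,dr$. Consequently,
\[
g(s):=\sum_wf(\{\kappa_w>s\})\qquad\text{satisfies}\qquad\int_0^\infty g(s)\,ds=\sum_w\hat f(\kappa_w)\le\sigma.
\]
Put $\kappa^\eta=\max_{w:\,\tau_w>\eta}\kappa_w$, with an empty maximum equal to zero, and $\iota^\eta=\phi-\kappa^\eta$. Form this maximum two functions at a time. The discarded minima and the $\kappa_w$ with $\tau_w\le\eta$ add up to $\iota^\eta$, and therefore
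\begin{equation}\label{eq:iota}
\hat f(\kappa^\eta)+\hat f(\iota^\eta)\le\sigma.
\end{equation}

Given a linear order $\prec$ on $\cQ(\eta)$ and $q\in\cQ(\eta)$, write $L_q(r)=N_q(r)\cap\bigcup_{q'\prec q}N_{q'}(r)$.

\begin{lemma}\label{lem:slack}
\begin{enumerate}[label=(\roman*)]
\item If the sets $Q_i$ are disjoint unions of clusters of $\cQ(r/2)$, then $\sum_if(N_{Q_i}(r))\le p(r)-1+\eps(r)$.
\item If $\eta\le r\le2\eta$, then $\sum_{q\in\cQ(\eta)}f(L_q(r))\le\eps(r)$ for every order.
\item If $\eta\le\eta'\le r\le4\eta/3$ and $Z\subseteq V$, then
\[
\sum_{q\in\cQ(\eta)}f(Z\cap N_q(r))\le\sum_{W\in\cQ(\eta')}f(Z\cap N_W(r))+\eps(r)+f(Z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is subadditivity. For (ii), apply submodularity successively, in the given order, within each $W\in\cQ(r)$. Since the sets $N_W(r)$ are disjoint, this gives
\[
\sum_qf(L_q(r))+\sum_Wf(N_W(r))\le\sum_qf(N_q(r)).
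\]
Now use (i) and $e(r)\ge0$. For (iii), sum \eqref{eq:split} over the merges with $\eta<\tau_w\le\eta'$. Their overlaps $O_w(r)$ are disjoint by Lemma~\ref{lem:geometry}(iii), so \eqref{eq:join} applies.
\end{proof}

\subsection{Terminals without a dominant merge}
The function $\iota^\eta$ measures the part of $\phi$ that is not explained by a single merge occurring after time $\eta$. Where it is positive, the neighborhoods of clusters can be enlarged without meeting. We use this freedom to bound
\[
\beta(\eta,u)=\sum_{Q\in\cQ(\eta)}f\bigl(\{\iota^\eta>2u\}\cap N_Q(\eta+u)\bigr).
\]
The sets in this sum are disjoint by \eqref{eq:triangle}.

\begin{lemma}\label{lem:beta}
For every $\eta>0$, we have $\int_0^{\eta/4}\beta(\eta,u)\,du\le3\sigma$.
\end{lemma}
\begin{proof}
Let $Z(u)=\{\iota^\eta>2u\}$ and $\psi=\min\{\iota^\eta/2,\eta/4\}$. By \eqref{eq:iota}, $\int_0^\infty f(Z(u))\,du\le\sigma/2$. For nonempty $Q\subseteq A$, put
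\[
N_Q^+(x)=\{d_Q-\psi\le x\},\qquad\alpha_Q(x)=\int_0^{\eta/4}f\bigl(Z(u)\cap N_Q(x+u)\bigr)\,du.
\]
We have to bound $\sum_{Q\in\cQ(\eta)}\alpha_Q(\eta)$.

\emph{Between merges.} We claim that, for $x_1<x_2$,
\begin{equation}\label{eq:flux}
\alpha_Q(x_1)\le\alpha_Q(x_2)+\int_{x_1}^{x_2}\bigl[f(N_Q(x))-f(N_Q^+(x))\bigr]dx.
\end{equation}
Let $\delta=(x_2-x_1)/n$ and $l=\lfloor\eta/(4\delta)\rfloor$. For $1\le i\le l$, put $Y_i(x)=Z(i\delta)\cap N_Q(x+i\delta)$ and $E_i(x)=E_{i-1}(x)\cup Y_i(x)$, where $E_0(x)=N_Q(x)$. Then $E_{i-1}(x)\cap Y_i(x)=Y_i(x-\delta)$, so submodularity gives
\[
\sum_if(Y_i(x-\delta))+f(E_l(x))\le\sum_if(Y_i(x))+f(N_Q(x)).
\]
Moreover, $N_Q^+(x-\delta)\subseteq E_l(x)\subseteq N_Q^+(x)$. Multiply by $\delta$ and sum over $x=x_1+\delta,\dots,x_2$. All the integrands are step functions, so letting $n\to\infty$ proves \eqref{eq:flux}.

For $x\ge\eta$, distinct $Q,Q'\in\cQ(x)$ satisfy $d_Q+d_{Q'}>2x+\iota^\eta\ge2x+2\psi$ by \eqref{eq:triangle}. The sets $N_Q^+(x)$ are therefore disjoint, and \eqref{eq:partition} yields
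\[
\sum_{Q\in\cQ(x)}\bigl[f(N_Q(x))-f(N_Q^+(x))\bigr]\le e(x)+f(\{\phi-\psi>x\}).
\]
Now $\phi-\psi=\kappa^\eta+(\iota^\eta-\psi)$, and $\iota^\eta-\psi$ is a nondecreasing $1$-Lipschitz function of $\iota^\eta$. By \eqref{eq:iota}, the integral of the right side is at most $\int e+\sigma$.

\emph{At merges.} If $\tau_w>\eta$, then \eqref{eq:split} gives
\[
\alpha_{Q_w^0}(\tau_w)+\alpha_{Q_w^1}(\tau_w)-\alpha_{Q_w}(\tau_w)
\le\int_0^{\eta/4}\bigl[\gamma_w(\tau_w+u)+f(Z(u))-f\bigl(Z(u)\cup O_w(\tau_w+u)\bigr)\bigr]du.
\]
On $O_w(\tau_w+u)$ we have $\kappa_w\ge\tau_w-u>2u$ and $\phi-\kappa_w\le2u$. For fixed $u$, these sets are thus disjoint by Lemma~\ref{lem:geometry}(i). By \eqref{eq:join}, the merges contribute at most $\sum_w\int_{\tau_w}^{2\tau_w}\gamma_w+\sigma/2$ in total.

Apply these estimates from time $\eta$ to time $x=\max\{\eta,t\}$, when the only cluster is $A$ and $\alpha_A(x)\le\sigma/2$. Since $\int e+\sum_w\int_{\tau_w}^{2\tau_w}\gamma_w=\sigma$, the total is at most $3\sigma$.
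\end{proof}

From now on we work with a time $\eta$ and a step $b$, and abbreviate $\eta_i=\eta+ib$. Let
\[
\Delta=\{(\eta,b):0<100b\le\eta\le t\},\qquad\Delta'=\{(\eta,b)\in\Delta:\eta\le200b\}.
\]

\begin{definition}[Negligible quantities]
A quantity is \emph{negligible} on $\Delta$ (or on $\Delta'$) if it is bounded above by a nonnegative function of $(\eta,b)$ whose integral over that region is $O(\sigma t)$. The bounding function may not depend on auxiliary choices, such as an order of the clusters. The region is $\Delta$ unless stated otherwise.
\end{definition}

The following are negligible, uniformly in the indicated parameters:
\begin{gather*}
\eps(\eta_i)\ \text{and}\ g(\eta_i)\quad(|i|\le31),\qquad\eps(2\eta-25b),\qquad g(33b),\\
f(\{\iota^\eta>xb\})\quad(x\ge1),\qquad\beta(\eta_i,xb)\quad(0\le i\le7,\ 1\le x\le8).
\end{gather*}
In each case, after a linear change of variables, one integration gives $O(\sigma)$ and the other runs over an interval of length $O(t)$.

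The next lemma decomposes the shell $S=\{\eta_1<\phi\le\eta_8\}$. In the rest of this section, $q$ and $q'$ always denote clusters of $\cQ(\eta)$, and $r^*=2\eta-25b$.

\begin{lemma}[Decomposition of a shell]\label{lem:shell}
For each $(\eta,b)\in\Delta$ there is $\theta\in[\eta_{-17},\eta_{-16}]$ such that the sets
\[
K_w=\{\kappa_w>\theta\}\quad(\tau_w>\eta),\qquad
G_q=S\cap N_q(\eta_8)\cap\{\kappa^\eta\le\theta\},\qquad
\Lambda=S\cap\bigcup_{\eta<\tau_w\le\eta_7}K_w
\]
have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The sets $G_q$ and $S\cap K_w$ partition $S$. No terminal of $G_q$ is within $\eta_8$ of a cluster $q'\ne q$. On $S\cap K_w$ we have $\phi-\kappa_w<25b$.
\item Each terminal of $\Lambda$ is within $\eta_{31}$ of two clusters of $\cQ(\eta)$, and within $r^*$ of no third. Hence, for any order, the sets $\Lambda_q=\Lambda\cap L_q(\eta_{31})$ partition $\Lambda$, each terminal going to the later of its two clusters.
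\item The quantities $g(\theta)$, $\sum_qf(G_q)$, $f(\Lambda)$ and $\sum_qf(\Lambda_q)$ are negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) hold for every $\theta$ in the interval. A terminal within $\eta_8$ of two clusters has $\kappa^\eta>\eta_{-8}>\theta$. On $S\cap K_w$ we have $\phi-\kappa_w<\eta_8-\eta_{-17}=25b<\theta$, so these sets are disjoint. This proves (i). A terminal of $\Lambda\cap K_w$ is within $2\eta_7-\eta_{-17}=\eta_{31}\le r^*$ of a cluster on each side of $w$. A third cluster within $r^*$ would give a merge $w'\ne w$ with $\kappa_{w'}>2\eta-r^*=25b$, contrary to (i). This proves (ii).

To choose $\theta$, put, for $1\le x\le9$,
\[
E_q(x)=U(\eta_1)\cap\{\iota^\eta>(16+x)b\}\cap N_q(\eta+\min\{x,8\}b),\qquad y_q=\int_1^9\one_{E_q(x)}\,dx.
\]
By \eqref{eq:meet} and $f(U(\eta_1))=0$,
\[
\sum_qf(E_q(x))\le\beta(\eta,\min\{x,8\}b)+f(\{\iota^\eta>(16+x)b\}).
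\]
A terminal of $E_q(x)$ lies in $S$ and has $\kappa^\eta<\eta_{-8}$, so $q$ is its nearest cluster. Thus $y_q$ vanishes outside $S\cap\{d_q=\phi\}$, and on that set
\[
y_q=\Bigl(\min\Bigl\{9,\frac{\iota^\eta}b-16\Bigr\}-\frac{\phi-\eta}b\Bigr)^+.
\]
For $0<s\le1$, the set $\{y_q\ge s\}$ is therefore exactly $G_q$ with $\theta=\eta-(16+s)b$. So the average of $\sum_qf(G_q)$ over $\theta$ is at most
\[
\sum_q\hat f(y_q)\le\int_1^9\sum_qf(E_q(x))\,dx,
\]
which is negligible. The average of $g(\theta)$ is negligible too. Choose $\theta$ for which the sum of the two quantities is at most its average.

Finally, $\Lambda$ is the intersection of $\{\iota^{\eta_7}>2b\}\cap N_A(\eta_8)$ with $U(\eta_1)$ and $\bigcup_{\eta<\tau_w\le\eta_7}K_w$. Hence $f(\Lambda)\le\beta(\eta_7,b)+g(\theta)$. The sets $L_q(\eta_{31})$ are disjoint by Lemma~\ref{lem:geometry}(iii), so \eqref{eq:meet} and Lemma~\ref{lem:slack}(ii) give $\sum_qf(\Lambda_q)\le\eps(\eta_{31})+f(\Lambda)$.
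\end{proof}

\subsection{Terminals involved in a later merge}
We next treat the terminals for which some later merge contributes substantially to $\phi$. For a fixed $b$, let
\[
Z(x,x')=\bigcup_{x<\tau_w\le x'}\{\kappa_w>33b\},\qquad
T(x,b)=\sum_{M\in\cQ(x)}f\bigl(Z(x+2b,\infty)\cap N_M(x)\bigr).
\]
Every set $Z(x,x')$ has cost at most $g(33b)$.

\begin{lemma}\label{lem:T}
The quantity $T(\eta_5,b)$ is negligible on $\Delta'$.
\end{lemma}
\begin{proof}
It suffices to prove that, on $\Delta$,
\begin{equation}\label{eq:step}
T(\eta_1,b)\le T(\eta_2,b)+\Phi(\eta,b)
\end{equation}
for some $\Phi\ge0$ with integral $O(\sigma t)$. Indeed, extend $\Phi$ by zero outside $\Delta$. Since $T(x,b)=0$ for $x\ge t$, iteration gives $T(\eta_5,b)\le\sum_{i\ge4}\Phi(\eta_i,b)$. When this is integrated over $100b\le\eta\le200b$, each value of the first argument of $\Phi$ is counted at most $101$ times.

Below, $M$ ranges over $\cQ(\eta_1)$. Given sets $Y_q$, write $Y_M=\bigcup_{q\subseteq M}Y_q$, and similarly for other families. Suppose that the blocks $N_M(\eta_1)\cup Y_M\cup G'_M$ and a remainder $R$ partition $V$. Submodularity for the pairs $(N_M(\eta_1),Y_M)$ and \eqref{eq:partition} then give
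\begin{equation}\label{eq:exchange}
\sum_Mf(N_M(\eta_1)\cap Y_M)\le\sum_qf(Y_q)+\sum_qf(G'_q)+f(R)+\eps(\eta_1).
\end{equation}
The set $Z(\eta_3,\infty)$ occurring in $T(\eta_1,b)$ is the union of $Z'=Z(\eta_4,\infty)$ and $Z''=Z(\eta_3,\eta_4)$. We apply \eqref{eq:exchange} to each in turn.

\textbf{The set $Z'$.} Take $Y_q=Z'\cap N_q(\eta_2)$ and $G'_q=G_q$. Suppose $v\in Y_q$ is within $\eta_2$ of some $q'\ne q$. The merge $w'$ separating $q$ and $q'$ has $\eta<\tau_{w'}\le\eta_2$, so $v\in Z'$ implies $\phi(v)-\kappa_{w'}(v)>33b$. Then \eqref{eq:triangle} gives $2\eta_2>2\eta+33b$, which is false. With Lemma~\ref{lem:shell}(i), this shows that the blocks are disjoint.

A terminal of $S\cap K_w$ belongs to $Z'$ exactly when $\tau_w>\eta_4$, because $25b<33b<\theta$. The remainder is therefore
\[
R=U(\eta_8)\cup\bigcup_{\eta<\tau_w\le\eta_4}\bigl(K_w\cap U(\eta_1)\bigr)\cup\bigcup_{\tau_w>\eta_4}\bigl(K_w\cap U(\eta_2)\bigr),
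\]
and $f(R)\le g(\theta)$. By Lemma~\ref{lem:slack}(iii), $\sum_qf(Y_q)\le T(\eta_2,b)+\eps(\eta_2)+g(33b)$. So \eqref{eq:exchange} bounds $\sum_Mf(Z'\cap N_M(\eta_1))$ by $T(\eta_2,b)$ plus a negligible quantity.

\textbf{The set $Z''$.} Fix an order on $\cQ(\eta)$ and take
\[
Y_q=Z''\cap N_q(\eta_5)\cap L_q(r^*),\qquad G'_q=G_q\cup\Lambda_q,\qquad
R=U(\eta_8)\cup\bigcup_{\tau_w>\eta_7}\bigl(K_w\cap U(\eta_1)\bigr).
\]
Again $f(R)\le g(\theta)$. The sets $N_M(\eta_1)\cup G'_M$ and $R$ already partition $V$, so we need only check that $Y_q\subseteq N_q(\eta_1)\cup G'_q$. Let $v\in Y_q$, and choose $w$ with $\eta_3<\tau_w\le\eta_4$ and $\kappa_w(v)>33b$.
\begin{itemize}
\item Suppose $v\in N_{q'}(\eta_1)$ with $q'\ne q$. The separating merge $w'$ has $2\tau_{w'}\le\eta_5+\eta_1=2\eta_3$, so $w'\ne w$. Then \eqref{eq:triangle} gives $2\eta_3>2\eta+33b$, which is false. Thus $v\in N_q(\eta_1)$ or $v\in S$.
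\item If $v\in S$ and $\kappa^\eta(v)\le\theta$, then $v\in G_q$.
\item If $v\in S\cap K_{w'}$, then $w'=w$ by Lemma~\ref{lem:shell}(i), so $v\in\Lambda$. One of its two clusters is $q$, and $v\in L_q(r^*)$ shows that the other precedes $q$. Hence $v\in\Lambda_q$.
\end{itemize}
Since $Z''\subseteq\{\iota^{\eta_4}>2b\}$, Lemma~\ref{lem:slack}(ii),(iii) and \eqref{eq:meet} give
\begin{align*}
\sum_qf(Y_q)&\le\sum_{W\in\cQ(\eta_4)}f(Z''\cap N_W(\eta_5))+\eps(\eta_5)+g(33b)+\eps(r^*)\\
&\le\beta(\eta_4,b)+\eps(\eta_5)+2g(33b)+\eps(r^*).
\end{align*}
Thus the left side of \eqref{eq:exchange} is negligible, for the chosen order and for its reverse.

A terminal of $Z''\cap N_q(\eta_1)$ is within $2\eta_4-33b=r^*$ of both sides of a merge later than $\eta$, and hence within $r^*$ of some $q'\ne q$. It therefore lies in $Y_q$ for one of the two orders. So $Z''\cap N_M(\eta_1)$ is the union of the two corresponding sets $N_M(\eta_1)\cap Y_M$, and $\sum_Mf(Z''\cap N_M(\eta_1))$ is negligible. This proves \eqref{eq:step}.
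\end{proof}

\subsection{Clusters with disjoint neighborhoods}
Our main technical result says that few of the clusters which are about to merge can have disjoint neighborhoods just after they merge.

\begin{proposition}\label{prop:independent}
There is a function $\Psi\ge0$ with $\iint_{\Delta'}\Psi=O(\sigma t)$ such that the following holds for $(\eta,b)\in\Delta'$. Suppose $J\subseteq\cQ(\eta_3)$, the sets $N_Q(\eta_5)$, $Q\in J$, are disjoint, and every $W\in\cQ(\eta_5)$ contains a cluster of $\cQ(\eta_3)\setminus J$. Then $|J|\le\Psi(\eta,b)$.
\end{proposition}
\begin{proof}
Let $\cF$ be any family of nonempty unions of clusters of $\cQ(\eta_3)$ such that the sets $N_Q(\eta_5)$, $Q\in\cF$, are disjoint. Put $A_0=\bigcup\cF$. We claim that
\begin{equation}\label{eq:enlarge}
\sum_{Q\in\cF}\bigl[f(N_Q(\eta_5))-1\bigr]+\sum_{\substack{M\in\cQ(\eta_1)\\M\cap A_0=\emptyset}}\bigl[f(N_M(\eta_1))-1\bigr]\ge-1-\Phi(\eta,b),
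\end{equation}
where $\Phi\ge0$ is negligible on $\Delta'$ and does not depend on $\cF$.

Let $\Omega=N_{A_0}(\eta_{31})\cap N_{A\setminus A_0}(\eta_{31})$, and let $\Omega'$ consist of the terminals within $\eta_{31}$ of two clusters $q\subseteq A_0$. Both sets have cost at most $\eps(\eta_{31})$. For $\Omega'$, use Lemma~\ref{lem:slack}(ii) with the clusters in $A_0$ placed first. For $\Omega$, apply submodularity to $N_{W\cap A_0}(\eta_{31})$ and $N_{W\setminus A_0}(\eta_{31})$ for each $W\in\cQ(\eta_{31})$, and use Lemma~\ref{lem:slack}(i) and $e\ge0$.

Now order $\cQ(\eta)$ with the clusters in $A_0$ placed last, and take the blocks
\[
N_Q(\eta_5)\cup\bigcup_{q\subseteq Q}\bigl(G_q\cup(\Lambda_q\cap\Omega)\bigr)\quad(Q\in\cF),\qquad
N_M(\eta_1)\quad(M\in\cQ(\eta_1),\ M\cap A_0=\emptyset).
\]
These are disjoint. Indeed, the distance between such a $Q$ and $M$ exceeds $2\eta_3=\eta_5+\eta_1$. Also, the added pieces are disjoint subsets of $S$, and by Lemma~\ref{lem:shell} a terminal of $G_q\cup(\Lambda_q\cap\Omega)$ is within $\eta_5$ of no cluster $q'\subseteq A_0$ other than $q$. By \eqref{eq:meet}, the added pieces have negligible total cost.

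The blocks cover $N_A(\eta_1)$ and miss $U(\eta_8)$. Put $K=\bigcup_{\tau_w>\eta_7}K_w$. The terminals of $S$ are placed as follows.
\begin{itemize}
\item A terminal of $G_q$ is left over exactly when $q\not\subseteq A_0$.
\item A terminal of $\Lambda$ is left over if neither of its clusters is in $A_0$, and is in a block if exactly one is. If both are, it is left over exactly when $\phi>\eta_5$.
\item A terminal of $S\cap K$ with $\phi>\eta_5$ is left over. One with $\phi\le\eta_5$ is within $\eta_5$ of just one cluster $q$, since two would give a merge $w'$ with $\tau_{w'}\le\eta_5$ and $\kappa_{w'}>\eta_{-5}>25b$. It is left over exactly when $q\not\subseteq A_0$.
\end{itemize}
As $K\subseteq Z(\eta_7,\infty)$, the remainder is
\begin{align*}
R={}&U(\eta_8)\cup\bigl(U(\eta_5)\cap(K\cup(\Lambda\cap\Omega'))\bigr)\cup\bigcup_{q\not\subseteq A_0}(G_q\cup\Lambda_q)\\
&\cup\Bigl(U(\eta_1)\cap K\cap\bigcup_{q\not\subseteq A_0}\bigl(Z(\eta_7,\infty)\cap N_q(\eta_5)\bigr)\Bigr).
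\end{align*}
By Lemma~\ref{lem:slack}(iii), the set on the second line costs at most $g(\theta)+T(\eta_5,b)+\eps(\eta_5)+g(33b)$. Lemmas~\ref{lem:shell} and~\ref{lem:T} now show that $f(R)$ is negligible on $\Delta'$, and \eqref{eq:partition} gives \eqref{eq:enlarge}.

Apply \eqref{eq:enlarge} to $\cF=J$ and to $\cF=\{W\setminus\bigcup J:W\in\cQ(\eta_5)\}$, and add the results. The two families together partition $A$ into $|J|+p(\eta_5)$ sets. By Lemma~\ref{lem:slack}(i), the two sums over $Q$ therefore total at most $\eps(\eta_5)-1-|J|$. Each $M\in\cQ(\eta_1)$ occurs exactly once, so the two sums over $M$ total at most $\eps(\eta_1)-1$. Hence $|J|\le2\Phi+\eps(\eta_1)+\eps(\eta_5)$, and we take this bound as $\Psi$.
\end{proof}

\subsection{Counting helpers}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:order}]
For $(\eta,b)\in\Delta'$, let $\nu=p(\eta_3)-p(\eta_5)$, and let $h_\eta$ be the number of helpers with $\eta<\phi\le2\eta$. Form a graph on $\cQ(\eta_3)$ by joining $Q$ and $Q'$ when $N_Q(\eta_5)$ and $N_{Q'}(\eta_5)$ meet. A terminal in such an intersection satisfies $\eta_1<\phi\le\eta_5$, so it is a helper counted by $h_\eta$. It accounts for only one edge by Lemma~\ref{lem:geometry}(iii). Thus the graph has at most $h_\eta$ edges.

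The graph has at least $p(\eta_3)-h_\eta$ components, and their neighborhoods of radius $\eta_5$ are disjoint. Using \eqref{eq:partition} with remainder $U(\eta_5)$, and then Lemma~\ref{lem:slack}(i), we obtain $\nu\le h_\eta+\eps(\eta_5)$.

Next, delete one vertex inside each cluster of $\cQ(\eta_5)$, leaving $\nu$ vertices. If $\nu\ge1$, Tur\'an's theorem gives a nonempty independent set of size at least $\nu^2/(\nu+2h_\eta)$ among them, and Proposition~\ref{prop:independent} applies to this set. Treating the cases $\nu\le2h_\eta$ and $\nu>2h_\eta$ separately, we conclude that
\begin{equation}\label{eq:turan}
\nu\le2\sqrt{h_\eta\Psi}+2\eps(\eta_5),\qquad\text{and}\qquad\Psi\ge1\ \text{ whenever }\nu\ge1.
\end{equation}

A merge $w$ with $\tau_w>0$ is counted by $\nu$ throughout the region
\[
\tau_w/200\le b\le\tau_w/105,\qquad\tau_w-5b\le\eta<\tau_w-3b,
\]
which is contained in $\Delta'$. This region has area $\Omega(\tau_w^2)$, and the integral of $1/b$ over it is $\Omega(\tau_w)$. Taking the last merge, for which $\tau_w=t/2$, we get $t^2=O(\iint_{\Delta'}\Psi)=O(\sigma t)$. Hence $t=O(\sigma)$, and $\sigma=\Omega(1/k)$ by \eqref{eq:tau}.

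Summing over all merges and using \eqref{eq:tau} gives $\iint_{\Delta'}\nu/b=\Omega(1)$. On the other hand,
\[
\iint_{\Delta'}\frac{h_\eta}{b^2}\,db\,d\eta\le100\int_0^\infty\frac{h_\eta}\eta\,d\eta\le100h\ln2,\qquad
\iint_{\Delta'}\frac{\eps(\eta_5)}b\,db\,d\eta\le\sigma\ln2,
\]
where the second bound uses $105b\le\eta_5\le205b$. By \eqref{eq:turan} and the Cauchy--Schwarz inequality,
\[
1=O\bigl(\sqrt{h\sigma t}+\sigma\bigr)=O(\sigma\sqrt h).
\]
Thus $C/P=\frac12+\sigma\ge\frac12+\Omega(1/\min\{k,\sqrt h\})$, which gives the stated upper bound on $\rho(k,h)$.
\end{proof}

\section{Sources with a large gap}\label{sec:examples}
The following source has one helper for each pair of targets. For $n=3$ it is Chan's example \cite{Chan}, after a change of variables. The use of pairs parallels the symmetric instance in \cite{EVW}, and we add targets by duplication as in \cite{PB}.

\begin{proposition}\label{prop:example}
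If $2\le n\le k$ and $\binom n2\le h$, then $\rho(k,h)\ge2-2/n$.
\end{proposition}
\begin{proof}
For each pair $\{i,j\}\subseteq[n]$, let a separate helper $v_{ij}$ observe a uniform bit $\xi_{ij}$, these bits being independent. Any remaining helpers observe constants. Split $A$ into nonempty sets $A_1,\dots,A_n$, and let every target in $A_i$ observe $\bigoplus_{j\ne i}\xi_{ij}$. Then $H(X_V)=\binom n2$ bits.

The helpers' observations are independent and determine $X_V$. Hence every admissible partition $\pi$ satisfies
\[
\sum_{D\in\pi}H(X_D)-H(X_V)=\sum_{D\in\pi}H(X_{D\cap A}\mid X_{D\setminus A}).
\]
A block meeting $A_i$ contributes at least $1$ unless it contains $v_{ij}$ for all $j\ne i$. Any two of the sets $\{v_{ij}:j\ne i\}$, equal or not, intersect. So at most one block contributes less than $1$, and $P\ge1$.

Add the constant helpers to $A_1$. Give weight $1/(2n-2)$ to each of the $2n$ sets $A_i$ and $A_i\cup\{v_{ij}:j\ne i\}$, whose entropies are $1$ and $n-1$, respectively. Every terminal lies in exactly two of them, so \eqref{eq:balance} holds with $t=1/(n-1)$. By \eqref{eq:LP},
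\[
C\le\frac{n+n(n-1)}{2(n-1)}-\frac1{n-1}\binom n2=\frac n{2(n-1)}.\qedhere
\]
\end{proof}

Taking $n=n(k,h)$ completes the proof of Theorem~\ref{thm:order}. Taking $n=3$ and $n=k$ completes the proof of Theorem~\ref{thm:explicit}.

\section{Conclusion}\label{sec:conclusion}
For all numbers of targets and helpers, we have determined up to an absolute constant factor how far below $2$ the worst-case ratio of the partition bound to the secret key capacity lies. We end with two remarks.

First, the upper bounds use only \eqref{eq:LP} and submodularity. They therefore remain valid when all entropies are conditioned on a common variable, as for the private key capacity discussed in \cite{CN,PB}.

Second, we have not found $\rho(k,h)$ exactly in general, and the constant $c$ given by our proof is small. We conjecture that $\rho(k,h)=2-2/n(k,h)$ for all $k\ge2$ and $h\ge1$. Theorem~\ref{thm:explicit} proves this when $\min\{k,h\}\le3$ or $h\ge\binom k2$. For $4\le h<\binom k2$ the conjecture remains open.

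\end{document}
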